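\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[A short proof of uniqueness at fixed energy]{A short proof of uniqueness in fixed energy
inverse scattering on surfaces with Euclidean ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillarmou, Salo and Tzou proved that, on a Riemann surface of genus $g$ with $N$ Euclidean ends,
the scattering matrix at one frequency determines a $C^{1,\alpha}$ potential, provided that
$N\geq\max(2g+1,2)$ and the potential decays faster than every exponential, or that $N\geq g+1$
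and it decays faster than every Gaussian. We give a short and elementary proof of both statements.
It needs only local H\"older continuity of the potential.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the theorem of Guillarmou, Salo and Tzou \cite{GST} on
recovering a potential $V$ in dimension two from the scattering matrix $S_V(\la)$ at a single
frequency $\la>0$. Strong decay is necessary in this problem, since Grinevich and Novikov \cite{GN}
found Schwartz potentials on $\R^2$ that are invisible at a given frequency. Novikov \cite{No1}
proved uniqueness for small exponentially decaying potentials. For compactly supported potentials of
any size, uniqueness is a consequence of Bukhgeim's solution \cite{Bu} of the inverse boundary
problem, which has now been extended to $L^p$ potentials for all $p>1$ \cite{CW,Fe}.

In higher dimensions exponential decay is enough \cite{No2,ER}. The approach of Melrose \cite{Me}
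and Uhlmann--Vasy \cite{UV} is to show, by a density argument, that $S_{V_1}(\la)=S_{V_2}(\la)$
implies
\begin{equation}\label{identity}
\int (V_1-V_2)u_1u_2=0
\end{equation}
for exponentially growing solutions $u_1,u_2$ of the two equations, and then to insert complex
geometric optics solutions. In dimension two one uses Bukhgeim's solutions
$e^{\tau\Phi}(a+\dots)$, where $\Phi$ is holomorphic with non-degenerate critical points; see also
\cite{IUY}, and \cite{GT,GT2} for surfaces. These two methods are combined in \cite{GST}, and again
by Pohjola and Tzou \cite{PT} for magnetic operators. We follow the same outline.

\begin{theorem}\label{main}
Let $(M_0,g_0)$ be a Riemann surface of genus $g$ with $N$ Euclidean ends, and let $d$ be the
distance to a fixed point. Let $V_1,V_2$ be real potentials whose difference is locally H\"older
continuous. Assume one of the following:
\begin{itemize}
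\item[(i)] $N\geq\max(2g+1,2)$, and $V_1,V_2\in e^{-\gamma d}L^\infty(M_0)$ for every $\gamma>0$;
\item[(ii)] $N\geq g+1$, and $V_1,V_2\in e^{-\gamma d^2}L^\infty(M_0)$ for every $\gamma>0$.
\end{itemize}
If $S_{V_1}(\la)=S_{V_2}(\la)$ for one $\la>0$, then $V_1=V_2$.
\end{theorem}

For $V_1,V_2\in C^{1,\alpha}$ this is \cite[Theorem 1.1]{GST}, where the potentials are also real.
The plane is the case $g=0$, $N=1$.

\begin{coro}
A real, locally H\"older continuous potential on $\R^2$ that decays faster than every Gaussian is
determined, among such potentials, by its scattering matrix at one frequency.
\end{coro}

The proof in \cite{GST} uses a transversality theorem, Melrose's b-calculus, the semiclassical
G{\aa}rding inequality, explicit correction terms in the solutions, and several estimates from
\cite{GT,GT2}. None of these is needed here. There are three main changes.

First, one inequality for the Helmholtz operator on $\R^2$, Lemma \ref{division}, supplies the
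weighted estimates at infinity. It controls the non-decaying term $\la^2$ in the Carleman estimate,
and it gives the decay needed for \eqref{identity} in both cases of the theorem. It is a version of
Malgrange's division lemma \cite{Mal}.

Second, we compute no correction term. A weight with a mild singularity at the critical points of
$\Phi$ yields solutions $e^{\tau\Phi}(a+O(\tau^{-1}))$ directly by duality. The remainders might
still contribute to \eqref{identity} at the same order $\tau^{-1}$ as the main term. They do not,
because they enter only through weak limits that are holomorphic or antiholomorphic, and $V_1-V_2$
is orthogonal to such functions.

Third, we replace stationary phase by the observation that $1/|\xi|$ is not square integrable at
infinity in $\R^2$. This is why H\"older continuity suffices. Plancherel's theorem has been used in
this problem before, in the variable giving the position of the critical point \cite{Bl,Ma}. We keep
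that point fixed and use it in the large parameter, which is allowed to be complex.

Section \ref{sec:morse} constructs the functions $\Phi$. Section \ref{sec:carleman} proves the
Carleman estimate, and Section \ref{sec:cgo} derives the solutions from it. Section \ref{sec:scat}
proves \eqref{identity}, and Section \ref{sec:identify} completes the proof. The inequality on
$\R^2$ is proved in the appendix. Apart from the existence of the scattering matrix, which the
statement presupposes, we quote only textbook results.

\section{Holomorphic Morse functions with prescribed poles}\label{sec:morse}

\subsection{The surface and its ends}
The surface $(M_0,g_0)$ is smooth, connected and oriented. It is the union of a compact set and of
disjoint ends $E_1,\dots,E_N$, each identified with $\{z\in\C:|z|>1\}$ by an orientation preserving
isometry. Adding to each $E_k$ a point $e_k$, with local coordinate $1/z$, gives a closed Riemann
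surface $M$ of genus $g$. Fix a smooth function $r\geq1$ on $M_0$ equal to $|z|$ outside a compact
set, so that $r-d$ is bounded.

Put $j=1$ in case (i) and $j=2$ in case (ii). The assumptions on the surface and on each potential
$V$ become
\begin{equation}\label{hyp}
jN\geq\max(2g+1,2),\qquad e^{\gamma r^j}V\in L^\infty(M_0)\quad\text{for all }\gamma>0,
\end{equation}
and they are in force throughout. We use the sign $\Delta=\dive\nabla$, opposite to that of
\cite{GST}, and set
\[
P=-\Delta+V-\la^2\ \text{ on }M_0,\qquad P_0=-\Delta-\la^2\ \text{ on }\R^2.
\]
For $V=V_1,V_2$ we write $P_1,P_2$. Integrals are taken with respect to area, $\|\cdot\|$ is the
$L^2$ norm, and $c,C$ are positive constants independent of the large parameter $\tau$.

\subsection{Phases and amplitudes}
A \emph{phase} is a holomorphic function $\Phi=\varphi+i\psi$ on $M_0$ that has a pole of order
exactly $j$ at every $e_k$ and only non-degenerate critical points. Its critical set $Z$ is finite,
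and $|d\varphi|$ is comparable to $r^{j-1}$ near infinity. Around each $p\in Z$ there is a
holomorphic coordinate $\zeta=x+iy$ in which $\Phi=\Phi(p)+\zeta^2$. An \emph{amplitude} is a
holomorphic function on $M_0$ that is $O(e^{\gamma r})$ for some $\gamma$.

For a divisor $D$ on $M$, let $\mc L(D)$ be the space of meromorphic functions $f$ with $(f)\geq-D$.
The Riemann--Roch theorem \cite{FK} gives $\dim\mc L(D)=\deg D-g+1$ when $\deg D\geq2g-1$. Hence
\begin{equation}\label{RR}
\mc L(D-p)\subsetneq\mc L(D)\qquad\text{for all }p\in M,\text{ if }\deg D\geq2g.
\end{equation}
As in the classical Bertini argument, a single pencil of functions provides enough phases.

\begin{prop}\label{phases}
All but finitely many points of $M_0$ are critical points of some phase.
\end{prop}

\begin{proof}
Let $D=j(e_1+\dots+e_N)$. A complex vector space is not a finite union of proper subspaces, so by
\eqref{RR} some $f\in\mc L(D)$ has a pole of order $j$ at every $e_k$. The form $df$ has
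$2g-2+(j+1)N>0$ zeros in $M_0$, counted with multiplicity. For each $p\in M_0$, \eqref{RR} applied
to $D-p$ gives an element of $\mc L(D)$ with a simple zero at $p$. Again avoiding finitely many
proper subspaces, choose $h\in\mc L(D)$ with $dh\neq0$ at all zeros of $df$. The meromorphic
function $F=dh/df$ on $M$ has a pole, so it is not constant.

For $t\in\C$, the critical points of $h-tf$ in $M_0$ are the solutions of $F=t$, and they are
non-degenerate unless $t$ is a critical value of $F$. The order of the pole at $e_k$ drops for only
one $t$. Thus $h-tf$ is a phase for all but finitely many $t$. Since $F$ has finite fibres,
$h-F(p)f$ is a phase with a critical point at $p$ for all but finitely many $p$.
\end{proof}

\begin{lemma}\label{amplitude}
Given distinct points $p,p_1,\dots,p_n\in M_0$, there is an amplitude $a$ with $a(p)=1$ and
$a(p_1)=\dots=a(p_n)=0$.
\end{lemma}

\begin{proof}
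Apply \eqref{RR} to $D=(2g+n)e_1-p_1-\dots-p_n$.
\end{proof}

\section{A Carleman estimate for harmonic Morse weights}\label{sec:carleman}

Fix a phase $\Phi=\varphi+i\psi$. The aim of this section is the following estimate.

\begin{prop}\label{carleman}
For every $\gamma>0$ there is $\gamma'>0$ such that, for all large $\tau$ and all
$v\in C_0^\infty(M_0)$,
\[
\tau\int e^{\tau\varphi+\gamma r}|v|\leq C\|e^{\tau\varphi+\gamma'r}Pv\|.
\]
\end{prop}

\subsection{The Laplacian}
Choose a smooth positive function $m$ on $M_0\setminus Z$ such that
\[
m=|\zeta|^{-1/2}\ \text{ near each point of }Z,\qquad
m=\Delta r=\frac1r\ \text{ near infinity},\qquad \int(m-\Delta r)=0.
\]
The last condition can be met because $\int_{r\leq R}\Delta r=2\pi NR>0$ for large $R$. For a
constant $K>0$, set
\[
W=r^{-1/4}e^{\tau\varphi+Kr}.
\]
The factor $r^{-1/4}$ is there to make \eqref{average} below hold.

\begin{lemma}\label{laplacian}
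Fix $K$ large enough. Then, for all large $\tau$ and all $v\in C_0^\infty(M_0)$,
\begin{align}
\int mW^2|dv|^2&\leq C\|W\Delta v\|^2,\label{bochner}\\
\int(\tau+\tau^2|d\varphi|^2)\,mW^2|v|^2&\leq C\int mW^2|dv|^2.\label{hardy}
\end{align}
\end{lemma}

\begin{proof}
We may take $v$ real. On any surface with Gauss curvature $\kappa$, Bochner's formula
$\int|\Delta v|^2=\int(|\nabla^2v|^2+\kappa|dv|^2)$ gives $\int\kappa|dv|^2\leq\int|\Delta v|^2$.
Apply this to the metric $e^{-2\beta}g_0$. Its curvature is $e^{2\beta}(\kappa+\Delta\beta)$, where
$\kappa$ and $\Delta$ now refer to $g_0$, so
\begin{equation}\label{hormander}
\int e^{2\beta}(\kappa+\Delta\beta)|dv|^2\leq\int e^{2\beta}|\Delta v|^2.
\end{equation}
This is a form of H\"ormander's weighted $\bar\pl$ inequality \cite{Ho}. By approximation it holds
for all real $\beta\in H^2_{\rm loc}$, since $H^2_{\rm loc}$ convergence implies locally uniform
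convergence.

The $2$-form $(m-\Delta r)\,{\rm dvol}_{g_0}$ is square integrable on the closed surface $M$ and has
integral zero. As $\Delta\sigma\,{\rm dvol}$ is conformally invariant, Poisson's equation on $M$
provides a real $\sigma\in H^2(M)$ with $\Delta(r+\sigma)=m$ on $M_0$. In particular $\sigma$ is
bounded. Take $\beta=\log W+K\sigma$. Since $\varphi$ is harmonic, and $\kappa$ and $\Delta\log r$
have compact support,
\[
\kappa+\Delta\beta=Km+\kappa-\tfrac14\Delta\log r\geq m
\]
for large $K$. Now \eqref{hormander} gives \eqref{bochner}.

For \eqref{hardy}, use a partition of unity to form a vector field $X$ equal to $4x\pl_x-y\pl_y$
near each point of $Z$, and to $\nabla\varphi$ outside small discs around these points. Since
$(4x\pl_x-y\pl_y)(x^2-y^2)=8x^2+2y^2$, we have on all of $M_0$
\[
X\varphi\geq c|d\varphi|^2,\qquad |X|\leq C|d\varphi|.
\]
Put $\mu=mW^2$. Then $\dive(\mu X)=(2\tau X\varphi+B)\mu$, where
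\[
B=\dive X+X\log m+X(2Kr-\tfrac12\log r)
\]
does not depend on $\tau$. Near a critical point, $\dive X=3+O(|\zeta|)$,
$X\log m=-(4x^2-y^2)/(2|\zeta|^2)\geq-2$, and the last term is $O(|\zeta|)$. So $B\geq1/2$ in a
neighbourhood of $Z$. Outside that neighbourhood $|d\varphi|\geq c$ and $|B|\leq C|d\varphi|^2$.
For large $\tau$ it follows that
\[
\dive(\mu X)\geq c(1+\tau|d\varphi|^2)\mu.
\]
Let $I=\int(1+\tau|d\varphi|^2)\mu v^2$. We integrate by parts, with no contribution from $Z$
because $\mu X$ is bounded near $Z$:
\[
cI\leq-2\int\mu v\,Xv\leq C\int\mu|d\varphi||v||dv|
\leq C\Big(\frac I\tau\Big)^{1/2}\Big(\int\mu|dv|^2\Big)^{1/2}.
\]
This is \eqref{hardy}.
\end{proof}

\subsection{The energy and the potential}
\begin{proof}[Proof of Proposition \ref{carleman}]
Fix $K>\gamma$ as in Lemma \ref{laplacian}, and let $A=\|m^{1/2}Wdv\|$. We claim that
\begin{equation}\label{claim}
\|Wv\|\leq C\tau^{-1/2}A+C\|e^rWPv\|.
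\end{equation}
Near infinity $m|d\varphi|^2$ is comparable to $r^{2j-3}$. If $j=2$, then
$(\tau+\tau^2|d\varphi|^2)m\geq c\tau$ everywhere, and \eqref{claim} follows from \eqref{hardy}. If
$j=1$, the same lower bound holds for $r\leq2\tau$, so that
\begin{equation}\label{inner}
\|Wv\|_{L^2(r\leq2\tau)}\leq C\tau^{-1/2}A.
\end{equation}

To treat $r\geq2\tau$ when $j=1$, fix an end and regard it as a subset of $\R^2$. There
$\varphi=\ell\cdot z+b+O(1/r)$ with $\ell\in\R^2\setminus\{0\}$ and $b\in\R$. By Laplace's method,
$\int_{S^1}e^{2K\omega\cdot z}d\omega$ is comparable to $r^{-1/2}e^{2Kr}$. Hence
\begin{equation}\label{average}
cW^2\leq e^{2\tau b}\int_{S^1}e^{2(\tau\ell+K\omega)\cdot z}\,d\omega\leq CW^2
\qquad\text{for }r\geq\tau.
\end{equation}
Let $\chi(z)=\theta(|z|/\tau)$, where $\theta$ is smooth, $\theta=0$ on $(-\infty,1]$ and $\theta=1$
on $[2,\infty)$. Apply Lemma \ref{division} to $\chi v$ with $\eta=\tau\ell+K\omega$, square, and
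integrate over $\omega$. For large $\tau$ we have $1/|\eta|\leq C_0/\tau\leq1$ with
$C_0=2/|\ell|$, so \eqref{average} gives
\[
\|W\chi v\|\leq
C\big\|e^{C_0r/\tau}W\big(\chi Pv-\chi Vv-2\nabla\chi\cdot\nabla v-(\Delta\chi)v\big)\big\|.
\]
The last two terms are supported in $\tau\leq r\leq2\tau$. There $e^{C_0r/\tau}\leq C$,
$|\nabla\chi|\leq C\tau^{-1/2}m^{1/2}$ and $|\Delta\chi|\leq C\tau^{-2}$. Therefore
\[
\|W\chi v\|\leq C\|e^rWPv\|+C\tau^{-1/2}A
+C\big(\|e^rV\|_{L^\infty(r\geq\tau)}+\tau^{-2}\big)\|Wv\|.
\]
The coefficient of $\|Wv\|$ tends to zero by \eqref{hyp}. Summing over the ends and adding
\eqref{inner} proves \eqref{claim}.

Since $V-\la^2$ is bounded, \eqref{bochner} gives $A\leq C\|WPv\|+C\|Wv\|$. With \eqref{claim}, this
yields $A\leq C\|e^rWPv\|$ for large $\tau$. Finally, by Cauchy--Schwarz and \eqref{hardy},
\[
\tau\int e^{\tau\varphi+\gamma r}|v|
\leq CA\,\Big(\int\frac{r^{1/2}e^{2(\gamma-K)r}}{m|d\varphi|^2}\Big)^{1/2}.
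\]
The last integral converges at infinity because $K>\gamma$. It converges near $Z$ because the
integrand is $O(|\zeta|^{-3/2})$, which is the reason for making $m$ singular. The proposition
follows with $\gamma'=K+1$.
\end{proof}

\section{Complex geometric optics solutions}\label{sec:cgo}

\begin{prop}\label{cgo}
Let $\Phi=\varphi+i\psi$ be a phase and $a$ an amplitude. For large $\tau$, the equation $Pu=0$ has
solutions
\[
u=e^{\tau\Phi}(a+\tau^{-1}b_\tau),
\]
where the family $b_\tau$ is bounded in $e^{\gamma'r}L^2$ for some $\gamma'$. Every weak limit of
$e^{2i\tau\psi}b_\tau$ in this space, along a sequence $\tau\to\infty$, is the complex conjugate of
an amplitude.
\end{prop}

\begin{proof}
Let $q=V-\la^2$, so that $P(e^{\tau\Phi}a)=e^{\tau\Phi}qa$ and $|qa|\leq Ce^{\gamma r}$ for some
$\gamma>0$. By Proposition \ref{carleman}, the linear form
\[
e^{\tau\Phi}Pv\longmapsto-\tau\int e^{\tau\Phi}qav,\qquad v\in C_0^\infty(M_0),
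\]
is well defined on a subspace of $e^{-\gamma'r}L^2$ and has norm at most $C$. By the Hahn--Banach
and Riesz theorems, it is given by integration against some $b_\tau$ of norm at most $C$ in
$e^{\gamma'r}L^2$. This says that $P(e^{\tau\Phi}b_\tau)=-\tau e^{\tau\Phi}qa$, that is, $Pu=0$.

Set $s_\tau=e^{2i\tau\psi}b_\tau$, so that $u=e^{\tau\Phi}a+\tau^{-1}e^{\tau\bar\Phi}s_\tau$. In a
holomorphic chart where $g_0=\varrho|dz|^2$, we have $\Delta=4\varrho^{-1}\pl_z\pl_{\bar z}$, and the
equation $e^{-\tau\bar\Phi}Pu=0$ reads
\[
4\varrho^{-1}\,\overline{\Phi'}\,\pl_zs_\tau=e^{2i\tau\psi}qa+\tau^{-1}Ps_\tau.
\]
On $M_0\setminus Z$ both terms on the right tend to zero as distributions: the first by the
Riemann--Lebesgue lemma, as $d\psi\neq0$, and the second because $s_\tau$ is bounded in
$L^2_{\rm loc}$. So any weak limit $s$ is antiholomorphic on $M_0\setminus Z$. Its singularities at
$Z$ are removable because $s\in L^2_{\rm loc}$. The mean value property on unit discs in the ends
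gives $|s|\leq Ce^{\gamma'r}$.
\end{proof}

\section{Scattering and the integral identity}\label{sec:scat}

Let $\Sigma$ be the disjoint union of the $N$ circles of directions $z/|z|$, and let
$f_\pm\in C^\infty(\Sigma)$. We say that $u\in L^2_{\rm loc}(M_0)$ has \emph{data} $(f_+,f_-)$ if
\[
u-r^{-1/2}\big(e^{i\la r}f_++e^{-i\la r}f_-\big)
\]
is square integrable near infinity, and that $u$ is \emph{outgoing} if it has data with $f_+=0$. A
\emph{scattering solution} is a solution of $Pu=0$ that has data. By the definition of the
scattering matrix \cite{Me,GST}, the data of the scattering solutions are exactly the pairs
$(f,S_V(\la)f)$ with $f\in C^\infty(\Sigma)$. We use no other property of $S_V(\la)$.

We also use the free resolvent $R_0$ on $\R^2$, which is convolution with
$-\frac i4H_0^{(2)}(\la|z|)$; see \cite[Chapter 1]{Me}. It satisfies $P_0R_0={\rm Id}$ and maps
$e^{-|z|}L^2$ continuously to $L^\infty\cap H^2_{\rm loc}$. For $h\in e^{-|z|}L^2$, the function
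$R_0h$ is outgoing, by the asymptotics of the Hankel function.

The argument below is the duality argument of \cite{Me,UV,GST}, arranged so that the resolvent of
$P$ is not needed. Put
\[
\mc D=\bigcap_{\gamma>0}e^{-\gamma r^j}L^2,\qquad \mc E=\bigcup_{\gamma>0}e^{\gamma r^j}L^2.
\]
By \eqref{hyp}, multiplication by $V$ maps $\mc E$ to $\mc D$. Fix smooth real functions with
$\chi_0^2+\dots+\chi_N^2=1$, where $\chi_0$ has compact support and, for $k\geq1$, $\chi_k$ is
supported in $E_k$ and equals $1$ near $e_k$.

\begin{lemma}\label{decay}
If $w\in L^2$ and $Pw\in\mc D$, then $\int u\,Pw=0$ for every $u\in\mc E$ with $Pu=0$.
\end{lemma}

\begin{proof}
By elliptic regularity $w\in H^2_{\rm loc}$. For $k\geq1$, regard $v=\chi_kw$ as a function on
$\R^2$. Then $h=P_0v$ lies in $\mc D$, and Lemma \ref{division} gives
\[
\int e^{2\eta\cdot z}|v|^2\leq\int e^{2\eta\cdot z+2|z|}|h|^2\qquad\text{for all }\eta\in\R^2.
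\]
If $j=1$, this shows that $v\in\mc D$. If $j=2$, we integrate against
$e^{-|\eta|^2/\gamma}d\eta$ and get
$\int e^{\gamma|z|^2}|v|^2\leq\int e^{\gamma|z|^2+2|z|}|h|^2<\infty$, with the same conclusion. Thus
$w$ and $\Delta w$ lie in $\mc D$. So does $|dw|$, by interior estimates on unit discs. Let $\theta$
be the cutoff from Section \ref{sec:carleman}. Then $w_n=(1-\theta(r/n))w$ has compact support, and
$0=\int u\,Pw_n\to\int u\,Pw$.
\end{proof}

\begin{lemma}\label{solve}
If $h\in e^{-r}L^2$ and $\int hu=0$ for all scattering solutions $u$, then $h=Pw$ for some
$w\in L^2$.
\end{lemma}

\begin{proof}
We first find an outgoing $w$. Let $Y=e^{-r}L^2$, and let $Y_0\subset Y$ consist of the elements of
the form $Pw$ with $w$ outgoing. Let $G_0=(1-\Delta)^{-1}$ on $L^2(M_0)$, and for $k\geq1$ let $G_k$
be $R_0$ in the coordinate of $E_k$. On $Y$ we have
\[
P\sum_{k=0}^N\chi_kG_k\chi_k={\rm Id}+T,\qquad T=\sum_{k=0}^NB_kG_k\chi_k,
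\]
where $B_0=[-\Delta,\chi_0]+(V-\la^2-1)\chi_0$ and $B_k=[-\Delta,\chi_k]+V\chi_k$ for $k\geq1$. By
Rellich's embedding theorem and the decay of $V$, the operator $T$ is compact on $Y$. So the range
of ${\rm Id}+T$ is closed and of finite codimension. Since $Y_0$ contains this range, $Y_0$ is closed.

Suppose that $u\in e^rL^2$ annihilates $Y_0$ under the bilinear pairing. Test functions are
outgoing, so $Pu=0$ and $u\in H^2_{\rm loc}$. Also $u$ annihilates the range of ${\rm Id}+T$, and
transposing gives $u=-\sum\chi_kG_kB_k^tu$ with $B_k^tu\in Y$. Hence $u$ is outgoing. It is
therefore a scattering solution, and $\int hu=0$. By the Hahn--Banach theorem $h\in Y_0$. Write
$h=Pw$, where $w$ has data $(0,f_0)$.

Now let $u$ be any scattering solution, with data $(f_+,f_-)$. We have
$P_0(r^{-1/2}e^{\pm i\la r}f)=O(r^{-5/2})$ for $f\in C^\infty(\Sigma)$. So the remainders in the
expansions of $u$ and $w$ have Laplacian, and hence gradient, in $L^2$ near infinity. On some
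sequence of circles $r=R_n\to\infty$, these remainders and their gradients tend to zero in $L^2$,
while the leading terms and their gradients stay bounded in $L^2$. Green's formula gives
\[
0=\int u\,Pw=\lim_{n\to\infty}\int_{r=R_n}(w\,\pl_ru-u\,\pl_rw)=2i\la\int_\Sigma f_0f_+.
\]
Since $f_+$ is arbitrary, $f_0=0$ and $w\in L^2$.
\end{proof}

\begin{prop}\label{orthogonal}
Assume $S_{V_1}(\la)=S_{V_2}(\la)$, and put $Q=V_1-V_2$. Then $\int Qu_1u_2=0$ for all
$u_1,u_2\in\mc E$ with $P_1u_1=P_2u_2=0$.
\end{prop}

\begin{proof}
Let $u$ be a scattering solution for $P_1$, and $\tilde u$ one for $P_2$ with the same data. Then
$\tilde u-u\in L^2$ and $P_2(\tilde u-u)=Qu\in\mc D$, so $\int Quu_2=0$ by Lemma \ref{decay}. As $u$
was arbitrary, Lemma \ref{solve} gives $w\in L^2$ with $P_1w=Qu_2\in\mc D$. Lemma \ref{decay}, now
applied to $P_1$, gives $\int Qu_1u_2=0$.
\end{proof}

\section{Recovering the potential}\label{sec:identify}

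Assume the hypotheses of Theorem \ref{main}, and let $Q=V_1-V_2$.

\begin{lemma}\label{limit}
For every phase $\Phi=\varphi+i\psi$ and every amplitude $a$,
\[
\lim_{\tau\to\infty}\tau\int e^{2i\tau\psi}Qa=0.
\]
\end{lemma}

\begin{proof}
Proposition \ref{cgo}, for the phases $\Phi$ and $-\Phi$, gives solutions
\[
u_1=e^{\tau\Phi}(a+\tau^{-1}b_{1,\tau}),\qquad u_2=e^{-\tau\Phi}(1+\tau^{-1}b_{2,\tau})
\]
of $P_1u_1=P_2u_2=0$. They lie in $\mc E$ because $|\varphi|\leq Cr^j$, so Proposition
\ref{orthogonal} applies. Letting $\tau\to\infty$ in $\int Qu_1u_2=0$ gives $\int Qa=0$. Since $a$
was arbitrary and $Q$ is real,
\begin{equation}\label{moments}
\int Q\tilde a=\int Q\,\overline{\tilde a}=0\qquad\text{for every amplitude }\tilde a.
\end{equation}
We also have $P_2\overline{u_2}=0$. The identity $\int Qu_1\overline{u_2}=0$ reads
\[
-\tau\int e^{2i\tau\psi}Qa
=\int Q\,e^{2i\tau\psi}b_{1,\tau}+\int Qa\,\overline{e^{-2i\tau\psi}b_{2,\tau}}+O(\tau^{-1}).
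\]
By weak compactness and Proposition \ref{cgo}, every sequence $\tau\to\infty$ has a subsequence
along which the right side tends to $\int Q\overline{a_1}+\int Qaa_2$, for some amplitudes
$a_1,a_2$. Both integrals vanish by \eqref{moments}.
\end{proof}

\begin{prop}\label{point}
If $p$ is a critical point of a phase $\Phi$, then $Q(p)=0$.
\end{prop}

\begin{proof}
We may assume $\Phi(p)=0$. The map $\Phi:M_0\to\C$ has degree $jN$ and Jacobian $|d\varphi|^2$. For
$G\in L^1(M_0)$, it pushes the measure $G\,{\rm dvol}_{g_0}$ forward to the measure with density
$\Phi_*G(w)=\sum_{\Phi^{-1}(w)}G/|d\varphi|^2$. By Cauchy--Schwarz in this sum,
\begin{equation}\label{push}
\int_\C|\Phi_*G|^2\leq jN\int_{M_0}\frac{|G|^2}{|d\varphi|^2}.
\end{equation}

By Lemma \ref{amplitude}, choose an amplitude $a$ with $a(p)=1$ that vanishes at the other critical
points. Near $p$, write $\Phi=\zeta^2$ and $g_0=\varrho|d\zeta|^2$. Let $G_0$ equal
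$\varrho(0)/\varrho$ on a small disc $|\zeta|<\delta$ and zero elsewhere. Then $\Phi_*G_0$ equals
$\varrho(0)/(2|w|)$ for $|w|<\delta^2$ and zero elsewhere. The function $G=Qa-Q(p)G_0$ decays
rapidly, and at each critical point it is $O(|\zeta|^\alpha)$ for some $\alpha>0$. Hence
$\Phi_*G\in L^2$ by \eqref{push}, and we can write
\[
\Phi_*(Qa)=\frac{\varrho(0)Q(p)}2\,\frac{e^{-|w|}}{|w|}+H,\qquad H\in L^1(\C)\cap L^2(\C).
\]
Taking Fourier transforms on $\C=\R^2$ gives
\[
\int_{M_0}e^{-i(\xi_1\varphi+\xi_2\psi)}Qa=\frac{\pi\varrho(0)Q(p)}{\sqrt{1+|\xi|^2}}+\hat H(\xi).
\]
By Lemma \ref{limit}, applied to the phases $e^{it}\Phi$ with $t\in\R$, the left side is
$o(1/|\xi|)$ along every ray. Thus $|\xi||\hat H(\xi)|\to\pi\varrho(0)|Q(p)|$ along every ray. If
$Q(p)\neq0$, then $\int_0^\infty|\hat H(s\omega)|^2s\,ds=\infty$ for every $\omega\in S^1$. This is
impossible, since $\hat H\in L^2(\R^2)$ by Plancherel's theorem.
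\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{phases} and \ref{point}, the continuous function $V_1-V_2$ vanishes outside a
finite set, and hence everywhere.
\end{proof}

\section{Appendix: an inequality for the Helmholtz operator}

The proof of the next lemma is independent of the rest of the paper. Its first step is as in
\cite[Lemma 2.5]{PSU}. The second is Malgrange's device \cite{Mal} of bounding a quotient by an
average over a complex circle, here with a radius adapted to the weight.

\begin{lemma}\label{division}
Let $v\in L^2(\R^2)$, and suppose that $h=P_0v$ lies in $e^{-\gamma|z|}L^2$ for every $\gamma>0$.
Then, for all $\eta\in\R^2$,
\[
\|e^{\eta\cdot z}v\|\leq\|e^{\eta\cdot z+\epsilon|z|}h\|,\qquad\text{where }
\epsilon=1/\max(1,|\eta|).
\]
\end{lemma}

\begin{proof}
The transform $\hat h(\zeta)=\int e^{-i\zeta\cdot z}h$ is entire on $\C^2$. On $\R^2$ we have
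$\hat h=\Lambda\hat v$, where $\Lambda(\zeta)=\zeta\cdot\zeta-\la^2$. Since $\hat v\in L^2$, the
function $\hat h(\la\cos t,\la\sin t)$ vanishes for real $t$, and hence for all $t\in\C$. These
points fill the conic $\{\Lambda=0\}$, on which $d\Lambda\neq0$. So $F=\hat h/\Lambda$ is an entire
extension of $\hat v$.

Write $\eta=|\eta|\omega$ with $\omega\in S^1$, and let $\zeta=\xi+i\eta$ with $\xi\in\R^2$. We have
$\Lambda(\zeta+t\omega)=(t-t_1)(t-t_2)$ with $t_1+t_2=-2\zeta\cdot\omega$, so one of the roots has
modulus at least $|\eta|$. By Jensen's formula, the mean of $\log|\Lambda(\zeta+t\omega)|$ over the
circle $|t|=\epsilon$ is
\[
\log\max(\epsilon,|t_1|)+\log\max(\epsilon,|t_2|)\geq\log\big(\epsilon\max(\epsilon,|\eta|)\big)=0.
\]
As $\log|F(\zeta+t\omega)|$ is subharmonic in $t$, it follows that $\log|F(\zeta)|$ is at most the
mean of $\log|\hat h(\zeta+t\omega)|$ over this circle. By convexity of the exponential,
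\[
|F(\xi+i\eta)|^2\leq\frac1{2\pi}\int_0^{2\pi}|\hat h(\xi+i\eta+\epsilon e^{is}\omega)|^2\,ds.
\]
Integrating in $\xi$ and using Plancherel's theorem, we get
\[
\|F(\cdot+i\eta)\|\leq2\pi\|e^{\eta\cdot z+\epsilon|z|}h\|.
\]
In particular the left side is locally bounded in $\eta$. By the Paley--Wiener theorem
\cite[Theorem IX.13]{RS}, this implies that $e^{\eta\cdot z}v$ lies in $L^2$ and has Fourier
transform $F(\cdot+i\eta)$. The left side therefore equals $2\pi\|e^{\eta\cdot z}v\|$.
\end{proof}

\end{document}
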